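\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{definition}{Definition}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}\newcommand{\K}{\mathbb K}\newcommand{\X}{\mathcal X}
\newcommand{\II}{I\!I}\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\mat}[1]{\begin{pmatrix}#1\end{pmatrix}}

\title{Compact Bonnet pairs in hyperbolic space and in the 3-sphere:\\
A finite gap construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Summary.}
The curvature of the ambient space is used as an unknown in a closing problem. This solves the global Bonnet problem in hyperbolic 3-space: there are real analytic immersed tori that are isometric, have the same mean curvature $H$, and are not congruent, even as point sets. The function $H$ can be non-constant. It can also be constant, and for a dense set of constants $H>1$ we find three such tori. The same results are obtained in the 3-sphere, where we also find two isometric minimal tori with non-congruent images.

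\section{Introduction}

By a classical theorem of Bonnet, a surface in a 3-dimensional space form is fixed, up to congruence, by its two fundamental forms. As a rule, the metric and the mean curvature $H$ already suffice. Two non-congruent immersions that share these data are called a \emph{Bonnet pair}. For closed oriented surfaces in any space form, Lawson and Tribuzy \cite{LT} showed that such pairs are scarce: none has genus $0$, and a non-constant $H$ is shared by at most two immersions. The \emph{global Bonnet problem} asks whether closed pairs exist at all.

One source of examples is the correspondence between Bonnet pairs in $\R^3$ and isothermic surfaces (cf.~\cite{KPP,BHPS}). Bobenko, Hoffmann and Sageman-Furnas \cite{BHS} used it to construct pairs of tori with non-constant $H$, and so settled the problem in Euclidean space.

Another source is particular to $S^3$, where tori can be swept out by screw motions. Such a torus may have an intrinsic reflection that preserves $H$ and is not induced by an ambient isometry (cf.~\cite{Sp}). The two members of the resulting pair, however, parametrize the same set. In $H^3$ this device is not available, and to our knowledge no closed Bonnet pair has been found there.

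A third source suggests itself: a surface of constant mean curvature (cmc) belongs to an associated family of isometric surfaces with the same $H$. One would like a second member of this family to close up (for finiteness results, cf.~\cite{Ra,ST}). In $\R^3$ it is an open question whether this can happen, see \cite[Sect.~1.1]{BHS} and \cite[Remark 18]{SV}. In $S^3$ coverings of flat tori give trivial examples. The difficulty is that closing one member already uses up the parameters at hand.

The missing parameter is the ambient curvature, which also appears in Hertrich-Jeromin's quaternionic treatment of curved flats in the space of point pairs \cite{HJ}. There a cmc surface is one half of a curved flat, and the spectral parameter of that flat changes the curvature of the surrounding space. We leave this parameter free and impose a dihedral symmetry on the remaining data. The closing conditions for several members of the associated family can then be solved simultaneously.

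Sections 2--4 prepare the frames and the closing conditions. The tools come from the finite gap theory of cmc tori \cite{PS,Hi,Bo}, in the form given by loop group splittings (cf.~\cite{BP}). In Section 5 we solve the closing conditions near a singular spectral curve. This strategy goes back to \cite{EKT,Ja}, although our degeneration is a different one. Single cmc tori in $H^3$ and $S^3$ were obtained by varying the ambient curvature in \cite{UY}.

The last two sections contain the results. In Section 6 we obtain \emph{three} isometric cmc tori with the same $H$, in $H^3$ as well as in $S^3$, so the bound of Lawson and Tribuzy does not extend to constant $H$. We also obtain two isometric minimal tori in $S^3$. In Section 7 a Darboux transformation, built from one torus of a triple, turns the other two into a Bonnet pair with non-constant $H$. In all cases the metric is not flat, and no ambient isometry maps the image of one torus onto that of another. The Euclidean cmc question is not answered here.

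\section{Frames and curved flats}

Let $z$ be the coordinate on $\C$, let $u,a,b$ be real functions and $\eta$ a real 1-form, and put $\psi=e^udz$, $\hat\psi=e^{-u}d\bar z$. Fix a constant $q\in i\R$ and a constant $h$ with either $h>0$ (the hyperbolic case) or $h/i>0$ (the spherical case). Suppose that the four forms $\alpha(\pm h,\pm q)$ given by
\begin{equation}\label{alpha}
\alpha(h,q)=\mat{i\eta&(a+h)\psi+(b-q)\hat\psi\\
-(a-h)\bar\psi-(b+q)\bar{\hat\psi}&-i\eta}
\end{equation}
are flat, and let $dF_\pm=F_\pm\,\alpha(\pm h,q)$, $F_\pm(0)=1$.

In the hyperbolic case we view $H^3$ as the set of positive hermitian forms on $\C^2$ with determinant $1$, with the Lorentz product $\langle X,X\rangle=-\det X$. We put $f=F_+F_+^*$ and $N=F_+\operatorname{diag}(1,-1)F_+^*$. In the spherical case we identify the quaternion $x+yj$ with $\left(\begin{smallmatrix}x&y\\-\bar y&\bar x\end{smallmatrix}\right)$. Then $F_\pm$ are unit quaternions, and we put $f=F_+F_-^{-1}\in S^3$ and $N=F_+\,i\,F_-^{-1}$.

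In both cases $df$ and $dN$, read in the frame, are off-diagonal. Their upper right entries are $2h\psi$ and $-2\frac h{|h|}(a\psi+(b-q)\hat\psi)$. Hence $f$ is an immersion with unit normal $N$ and
\begin{equation}\label{forms}
I=4|h|^2e^{2u}|dz|^2,\qquad
\II=4|h|\left[a\,e^{2u}|dz|^2+\Re\big((b+q)\,dz^2\big)\right].
\end{equation}
Its mean curvature is $H=a/|h|$. Replacing $q\ne0$ by $-q$ therefore gives a Bonnet mate. If the frames are periodic with respect to a lattice, the surfaces are tori.

Surfaces of constant mean curvature arise when the forms
\begin{equation}\label{alphalambda}
\alpha_\lambda=\mat{i\eta&\lambda^{-1}\psi+\hat\psi\\-\lambda\bar\psi-\bar{\hat\psi}&-i\eta}
\end{equation}
are flat for all $\lambda\in\C^*$. This means that $2i\eta=u_zdz-u_{\bar z}d\bar z$ and $u_{z\bar z}+2\sinh2u=0$. In particular $u$ is real analytic and determines $\alpha_\lambda$. For $\theta\in\R$, and for $t>0$ or $t\in i\,(0,\pi)$, put
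\begin{equation}\label{cmc}
a=\cosh t,\qquad h=\sinh t,\qquad b=\cos\theta,\qquad q=-i\sin\theta .
\end{equation}
Then $\alpha(\pm h,q)$ is conjugate, by a constant diagonal matrix, to $\alpha_\lambda$ with $\lambda=e^{\mp t+i\theta}$. We write $f_{t,\theta}$ for the resulting surface. Varying $\theta$ gives its associated family.

The parameter $t$ can be interpreted in the setting of \cite{HJ}. A map into the space of point pairs in $\mathbb HP^1$ is a curved flat if the off-diagonal part of the connection form of a frame has vanishing exterior square. In our two cases consider the quaternionic frames
$$F_+\mat{j&e^tj\\1&1}\qquad\text{and}\qquad\mat{F_+&0\\0&F_-}\mat{1&e^t\\1&1},$$
whose first columns represent $f_{t,\theta}$. The off-diagonal entries of their connection forms are constant complex multiples of $j\psi$, $j\hat\psi$ and of $\psi j$, $\hat\psi j$, respectively. So both are curved flats. If all lengths are divided by $|h|$, the metric and the trace free part of $\II$ become independent of $t$, while the ambient curvature becomes $-h^2$. This is the spectral deformation of \cite[Sect.~6]{HJ}.

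We shall also need to recognize congruent images. Let $f,f'$ be real analytic, doubly periodic immersions of $\C$ with the same metric $I$ as in \eqref{forms}. Suppose that an ambient isometry $\Psi$ maps $f(\C)$ onto $f'(\C)$. The set $f'(\C)$ is a finite union of embedded closed discs, so $\Psi f$ maps some open set into one of them. There $\Psi f=f'\sigma$ for a local isometry $\sigma$ of $I$, and $\sigma^*\II'=\pm\II$.

An isometry between connected open subsets of a complete, simply connected, analytic Riemannian manifold extends to a global one \cite[Ch.~VI, Sect.~6]{KN}. The extension of $\sigma$ is a conformal or anticonformal automorphism of $\C$, hence a similarity. Its scale factor is $1$ because $u$ is bounded. By analyticity we obtain the

\begin{lemma}[congruence]
If $f$ and $f'$ have congruent images, there is a map $\sigma(z)=Az+z_0$ or $\sigma(z)=A\bar z+z_0$, $|A|=1$, with $u\circ\sigma=u$ and $\sigma^*\II'=\pm\II$.
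\end{lemma}

\section{Potentials}

will supply the functions $u$. From now on $n\in\{2,3\}$ and
$$c=e^{i\pi/n},\qquad \eps=\tfrac1{2n},\qquad \K=\Q(c).$$
The field $\K$ is $\Q(i)$ or $\Q(\sqrt{-3})$. It is dense in $\C$, and $\Z[c]$ is a lattice with $2\Re\Z[c]\subset\Z$. Given $\tau_0=r+i\beta$ with $r>0$ and $0<\beta<\pi$, let
$$p(\lambda)=(\lambda^n+\lambda^{-n}-2\cosh\tau_0)(\lambda^n+\lambda^{-n}-2\cosh\bar\tau_0).$$
This function is positive on the unit circle and has only simple zeros.

\begin{definition}
A potential is a Laurent polynomial $\xi=\sum_{k=-1}^{2n}\xi_k\lambda^k$ with coefficients in $\mathfrak{sl}(2,\C)$ such that, for some $\upsilon(\xi)\in\R$,
$$\xi(\lambda)=-\lambda^{2n-1}\xi(1/\bar\lambda)^*,\qquad
\det\xi=\lambda^{2n-1}p,\qquad
\xi_{-1}=\mat{0&e^{\upsilon(\xi)}\\0&0}.$$
The set of potentials is denoted by $\X$.
\end{definition}

Potentials exist. Write $p(\lambda)=p_1(\lambda)\overline{p_1(1/\bar\lambda)}$ with a polynomial $p_1$ of degree $2n$ and $p_1(0)>0$. Then take the off-diagonal $\xi$ with $\xi_{12}=p_1/\lambda$ and $\xi_{21}=-\lambda^{2n}\overline{p_1(1/\bar\lambda)}$. For every potential, the lowest term of $\det\xi$ shows that $(\xi_0)_{21}=-e^{-\upsilon(\xi)}$.

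We use the Iwasawa decomposition \cite[Ch.~8]{PrS}. Every smooth loop $S^1\to Sl(2,\C)$ is uniquely a product $FB$ with the following properties: $F$ takes values in $SU(2)$, $B$ extends holomorphically to the unit disc, and $B(0)$ is upper triangular with positive diagonal. The factors depend smoothly on the loop. For $v=(z,w)\in\C^2$ split
\begin{equation}\label{split}
\exp\big((z+w\lambda^{1-n})\xi\big)=F_v(\xi)B_v(\xi),\qquad
T_v\xi:=F_v^{-1}\xi F_v=B_v\xi B_v^{-1}.
\end{equation}
The first expression for $T_v\xi$ shows that it satisfies the reality condition. The second shows that it starts with a positive multiple of $\xi_{-1}\lambda^{-1}$. Hence $T_v\xi\in\X$. Uniqueness of the splitting gives
\begin{equation}\label{cocycle}
F_{v+v'}(\xi)=F_v(\xi)\,F_{v'}(T_v\xi),
\end{equation}
so $T$ is an action of $\C^2$ on $\X$.

Put $u_\xi(z)=\upsilon(T_{(z,0)}\xi)$ and $F(z)=F_{(z,0)}(\xi)$. Differentiating \eqref{split} gives $F^{-1}dF+dB\,B^{-1}=T_{(z,0)}\xi\,dz$. The unitary part of the right hand side has the form \eqref{alphalambda} with $u=u_\xi$. So $F$ is the frame of $\alpha_\lambda$ with $F(0)=1$, and it extends holomorphically to $\lambda\in\C^*$.

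The velocity of $s\mapsto T_{sv}\xi$ at $s=0$ is $[\xi,U]$, where $U$ is the unitary part of $(z+w\lambda^{1-n})\xi$. Only powers $\lambda^{-n},\dots,\lambda^n$ occur in $U$. Suppose that $[\xi,U]=0$. Since $\det\xi$ has simple zeros, $\xi$ has no zeros in $\C^*$, so $U=\varphi\xi$ with a Laurent polynomial $\varphi$. If $\varphi\neq0$, the highest and lowest powers in $\varphi\xi$ differ by at least $2n+1$. Hence $U=0$. Its coefficients of $\lambda^{-n}$ and $\lambda^{-1}$ then give $w=0$ and $z=0$. We have shown:

\begin{lemma}[flows]
For every potential $\xi$ the forms \eqref{alphalambda} with $u=u_\xi$ are flat, and the stabilizer of $\xi$ in $\C^2$ is discrete.
\end{lemma}

\section{The monodromy}

We pass to the variable $\tau$ with $\lambda=e^{\tau/n}$, and write $\lambda^{1/2}=e^{\eps\tau}$. Then $p=4Y^2$, where
\begin{equation}\label{Y}
Y^2=\big(\cosh(\tau-r)-\cos\beta\big)\big(\cosh(\tau+r)-\cos\beta\big).
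\end{equation}
The zeros of $Y^2$ are the \emph{branch points} $\pm r\pm i\beta+2\pi i\Z$. Remove from $\C$ the horizontal rays that start at these points and lead away from the imaginary axis. On the remaining simply connected domain choose $Y$ with $Y(0)>0$. It is even, $2\pi i$-periodic, and positive on both coordinate axes.

With real constants $s_\pm$ let $Q=Q_0+s_+Q_++s_-Q_-$, where
$$Q_0=\eps e^{-\eps\tau}(\cosh\tau-\cosh r),\qquad
Q_\pm=\pm\tfrac12e^{-\eps(\tau\mp r)}(e^\tau-e^{\mp r}).$$
Note that $Q_\pm(\pm r)=\sinh r$ and $Q_\pm(\mp r)=0$. Since $Q(\tau+2\pi i)=\bar c\,Q(\tau)$ and $c\ne1$, there is exactly one function $W$ with
\begin{equation}\label{W}
W'=Q/Y,\qquad W(\tau+2\pi i)=\bar c\,W(\tau).
\end{equation}
By uniqueness $W(\bar\tau)=\overline{W(\tau)}$. The function $W$ extends continuously to the branch points.

\begin{definition}
A point $\tau$ is balanced if $W(-\bar\tau)=W(\tau)$.
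\end{definition}

All imaginary points are balanced. If $\tau$ is balanced, so are $\bar\tau$, $-\tau$ and $\tau+2\pi i$. The values of $W$ there are $\overline{W(\tau)}$, $\overline{W(\tau)}$ and $\bar c\,W(\tau)$. For $z\in\C$ define
$$P_z(\tau)=i\big(zW(\tau)+\bar zW(-\tau)\big).$$
At a balanced point $P_z=2i\Re(zW)$.

Now assume, for some real or imaginary $\tau_*$ and some $\rho>0$, that
\begin{equation}\label{closing}
\tau_0\text{ and }\tau_*\text{ are balanced},\qquad W(\tau_0),\,W(\tau_*)\in\rho\,\K .
\end{equation}
Clearing denominators, we find a real multiple $\Lambda_0$ of the lattice $\Z[c]$ with the following property. For $z\in\Lambda_0$, the function $P_z$ takes values in $2\pi i\Z$ at all branch points and at all points $\pm\tau_*+2\pi i\Z$.

Fix $0\ne z\in\Lambda_0$ and $\xi\in\X$, and put
$$J=\frac{i\lambda^{1/2-n}\xi}{2Y},\qquad M_z=\exp(P_zJ)=\cosh P_z+\sinh P_z\cdot J.$$
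Here $J$ is trace free and $J^2=1$. We claim that $F(z)=\pm M_z$.

First, $M_z$ is an entire function of $\tau$. Indeed, $YP_z'$ is entire. So across the ray issuing from a branch point $\tau_1$, both $J$ and $P_z-P_z(\tau_1)$ change sign, and the two boundary values of $M_z$ agree. Moreover $\sinh P_z/Y$ stays bounded at $\tau_1$.

Both $P_z$ and $J$ change sign under $\tau\mapsto\tau+2\pi in$. Hence $M_z$ is a holomorphic function of $\lambda\in\C^*$. For $|\lambda|=1$, $P_z$ is imaginary and $J$ is hermitian, so $M_z\in SU(2)$.

Next let $\Re\tau\to-\infty$ in the strip $|\Im\tau|<\beta$. With $O$-terms that are convergent power series in $e^\tau=\lambda^n$, we have $2Ye^\tau=1+O(e^\tau)$ and
$$z\xi=-iz\lambda^{-1/2}\big(1+O(e^\tau)\big)J,\qquad
P_z=C-iz\lambda^{-1/2}\big(1+O(e^\tau)\big)+\lambda^{1/2}O(1),$$
where $C$ is a constant. The function $P_z-C$ is odd in $\lambda^{1/2}$ and not constant, whereas $\operatorname{tr}M_z=2\cosh P_z$ is even. This forces $C\in\pi i\Z$. Consequently
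$$M_z^{-1}\exp(z\xi)=\pm\exp\big(\varphi(\lambda)\,\lambda^{1/2}J\big)$$
with $\varphi$ holomorphic at $\lambda=0$.

The matrix $\lambda^{1/2}J=i\lambda\xi/(2Ye^\tau)$ is also holomorphic at $\lambda=0$, with value $i\xi_{-1}$. So $\pm M_z^{-1}\exp(z\xi)$ is holomorphic in the disc, and unipotent upper triangular at $0$. Uniqueness of the splitting \eqref{split} proves the claim.

As $M_z$ commutes with $\xi$, we have $T_{(z,0)}\xi=\xi$. To remove the sign, pass to $\Lambda=2\Lambda_0$. Then \eqref{cocycle} gives $F(z+z')=M_zF(z')$ for $z\in\Lambda$. At the points $\tau=\pm\tau_*+2\pi ik$ we have $Y\ne0$, and so $M_z=1$.

Finally, $u_\xi$ determines $F$ and hence $M_z$. Since $P_z$ is not constant and does not depend on $\xi$, it also determines $\xi$. Thus we have the

\begin{lemma}[closing]
If \eqref{closing} holds, there is a lattice $\Lambda$ such that, for every $\xi\in\X$, the function $u_\xi$ and the frames of $\alpha_\lambda$ for
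$$\lambda=e^{\pm\tau_*/n+2\pi ik/n},\qquad k\in\Z,$$
are $\Lambda$-periodic. Moreover, the map $\xi\mapsto u_\xi$ is injective.
\end{lemma}

\section{A degenerate limit}

To satisfy \eqref{closing} we let $\beta\to0$, with $r$ in a compact subinterval of $(0,\infty)$. All estimates are uniform in $r$. Put $\ell=\log(1/\beta)$ and $|s|=|s_+|+|s_-|$.

By \eqref{Y}, on a fixed small disc about $x=0$ we have
$$Y(\pm r+x)=\sqrt{x^2+\beta^2}\,\sinh r\,\big(1+O(|x|+\beta^2)\big),$$
where the last factor is holomorphic. Hence $W'(\pm r+x)=k_\pm(x)/\sqrt{x^2+\beta^2}$. The functions $k_\pm$ are holomorphic, real for real $x$, of size $O(1+|s|)$, and satisfy
$$k_\pm(0)=s_\pm\big(1+O(\beta^2)\big),\qquad
k_\pm'(0)=\pm\eps e^{\mp\eps r}+O(\beta^2+|s|).$$
Integrating along the vertical segments from $\pm r$ to $\pm r+i\beta$ gives
\begin{equation}\label{V}
V_\pm:=W(\pm r+i\beta)-W(\pm r)=\tfrac{i\pi}2k_\pm(0)-\beta k'_\pm(0)+O\big(\beta^2(1+|s|)\big).
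\end{equation}
On $(-r,r)$ we have $Y\ge\cosh r-\cosh\tau$, with equality in the limit. So $Q_0/Y$ is bounded there and tends to $-\eps e^{-\eps\tau}$. Therefore
\begin{equation}\label{horizontal}
W(\pm r)-W(0)=e^{\mp\eps r}-1\pm s_\pm\ell+o(1)+O(|s|).
\end{equation}

The point $\tau_0$ is balanced if and only if $W(r)+V_+=W(-r)+V_-$. The imaginary and real parts of this equation are two affine equations for $s_\pm$:
$$s_+-s_-=O\big(\beta^2(1+|s|)\big),\qquad
(s_++s_-)\,\ell=2\sinh\eps r+o(1)+O(|s|).$$
For small $\beta$ they have a unique solution, which is continuous in $(r,\beta)$ and which we now adopt. It satisfies
$$s_\pm=\frac{\sinh\eps r+o(1)}\ell,\qquad s_+-s_-=O(\beta^2).$$
On the imaginary axis $W'$ now tends to $-\eps e^{-\eps\tau}$. By the normalization \eqref{W}, $W$ tends to $e^{-\eps\tau}$ there, locally uniformly. Together with \eqref{V} and \eqref{horizontal} this yields
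\begin{equation}\label{Wtau0}
\Re W(\tau_0)=\cosh\eps r+o(1),\qquad
\Im W(\tau_0)=\frac\pi2\cdot\frac{\sinh\eps r+o(1)}\ell .
\end{equation}

The rationality conditions will be met by the Poincar\'e--Miranda theorem. It says that a continuous map from a box in $\R^d$ to $\R^d$ attains a given value if, for each $k$, its $k$-th component lies below that value on one of the two $k$-th faces and above it on the other.

\medskip
\emph{Imaginary $\tau_*$.} Let $\tau_*=in\vartheta$, which is balanced, and let $\rho=\Re W(\tau_0)$. Then
$$\frac{W(\tau_0)}\rho=1+iZ,\qquad Z=\frac\pi2\cdot\frac{\tanh\eps r+o(1)}\ell,\qquad
\frac{W(\tau_*)}\rho=\frac{e^{-i\vartheta/2}}{\cosh\eps r}+o(1).$$
Choose intervals $[r_1,r_2]\subset(0,\infty)$ and $[\vartheta_1,\vartheta_2]\subset(0,\pi/2)$. Choose a point of $\K$ in the interior of the set of corresponding values $e^{-i\vartheta/2}/\cosh\eps r$. For all $\beta$ up to some $\beta_2$, the modulus and the argument of $W(\tau_*)/\rho$ satisfy the face conditions for this point, with respect to $r$ and $\vartheta$.

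Next choose $Z_0>0$ with $iZ_0\in\K$, below all values of $Z$ at $\beta=\beta_2$. Then choose $\beta_1<\beta_2$ such that $Z<Z_0$ at $\beta=\beta_1$. The box $[r_1,r_2]\times[\vartheta_1,\vartheta_2]\times[\beta_1,\beta_2]$ contains a solution of \eqref{closing}.

\medskip
\emph{Real $\tau_*$.} Here a balanced point has to be found first. For real $|x|\le\beta$ let $E_\pm(x)=W(r+x)\pm W(-r-x)$. Then
$$E_-'=\frac{k_+(x)+k_-(-x)}{\sqrt{x^2+\beta^2}}\ge\frac{\rm const}{\beta\ell}>0,\qquad
E_+'=\frac{k_+(x)-k_-(-x)}{\sqrt{x^2+\beta^2}}=O(1).$$
Also $E_-(0)=V_--V_+=O(\beta)$. So $E_-$ has a unique zero $x_0$, it depends continuously on $(r,\beta)$, and $x_0=O(\beta^2\ell)$. The point $\tau_*=r+x_0$ is balanced. We have
$$2W(\tau_*)=E_+(x_0)=E_+(0)+o(\beta),\qquad
2\Re W(\tau_0)=E_+(0)+\Re(V_++V_-).$$
By \eqref{V}, it follows that $\Re W(\tau_0)-W(\tau_*)=\eps\beta\,(\sinh\eps r+o(1))$. With $\rho=W(\tau_*)>0$ and \eqref{Wtau0}, we obtain
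$$\frac{W(\tau_0)}\rho=1+X+iZ,\qquad X=\eps\beta\,(\tanh\eps r+o(1)),\qquad
Z\log\frac1X=\frac\pi2\tanh\eps r+o(1).$$

Given $r_1<r_2$, choose $\chi_1<\chi_2$ strictly between $\frac\pi2\tanh\eps r_1$ and $\frac\pi2\tanh\eps r_2$. Choose $\beta_2$ so small that, for $\beta\le\beta_2$, we have $0<X<1$, and $Z\log(1/X)$ is below $\chi_1$ at $r=r_1$ and above $\chi_2$ at $r=r_2$. Let $X_2$ be the minimum of $X$ at $\beta=\beta_2$. The conditions
$$0<X_0<X_2,\qquad \chi_1<Z_0\log(1/X_0)<\chi_2$$
define a non-empty open set, so they can be met with $1+X_0+iZ_0\in\K$. Choose $\beta_1<\beta_2$ such that $X<X_0$ at $\beta=\beta_1$. On $[r_1,r_2]\times[\beta_1,\beta_2]$ the map $(Z\log(1/X),X)$ then attains the value $(Z_0\log(1/X_0),X_0)$. This solves \eqref{closing}, with $\tau_*$ within $\beta_2$ of $[r_1,r_2]$.

\medskip
The intervals were arbitrary in both cases. Hence:

\begin{lemma}[existence]
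Let $n\in\{2,3\}$. For a dense set of $t$ in $(0,\infty)$, and for a dense set of $t$ in $i\,(0,\pi/2)$, the constants $r,\beta,s_\pm$ can be chosen so that \eqref{closing} holds with $\tau_*=nt$.
\end{lemma}

\section{Tori of constant mean curvature}

Fix data as in the existence lemma. The closing lemma shows that all the surfaces $f_{t,2\pi k/n}$ close up on $\C/\Lambda$, for every potential. This is a consequence of the symmetry of $p$. We now show that a suitable $u_\xi$ does not share that symmetry.

Let $\mathcal D$ be the dihedral group generated by $z\mapsto cz$ and $z\mapsto\bar z$. For $g\in\mathcal D$ put $g^\sharp w=\overline{g\bar w}$. With $D=\operatorname{diag}(c^{1/2},c^{-1/2})$, the substitutions
$$\xi(\lambda)\mapsto c\,D\,\xi(c^2\lambda)\,D^{-1},\qquad
\xi(\lambda)\mapsto\overline{\xi(\bar\lambda)}$$
map $\X$ to itself and preserve $\upsilon$. The corresponding operations on loops, without the factor $c$, respect the Iwasawa splitting. By composition we obtain, for each $g\in\mathcal D$, a bijection $S_g$ of $\X$ with
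$$T_{(z,w)}S_g=S_g\,T_{(gz,\,g^\sharp w)},\qquad u_{S_g\xi}(z)=u_\xi(gz).$$

Fix $\xi\in\X$ and consider $\zeta=T_{(0,w)}\xi$. Suppose that $u_\zeta(gz+z_0)=u_\zeta(z)$ for some $g\ne1$ and some $z_0$. Since potentials are determined by their functions $u$, this gives $S_gT_{(z_0,w)}\xi=T_{(0,w)}\xi$. In other words,
$$T_v\,S_g\xi=\xi\qquad\text{for}\qquad v=\big(g^{-1}z_0,\;(g^\sharp)^{-1}w-w\big).$$
All $v$ with this property lie in one coset of the stabilizer of $\xi$, which is countable. As $g^\sharp\ne1$, the number $w$ is confined to a countable union of lines. So almost every $w$ avoids this situation for all $g\neq1$.

In the same way, $z_0$ is a period of $u_\zeta$ only if $(z_0,0)$ stabilizes $\zeta$. The periods therefore form a discrete group containing $\Lambda$. This gives the

\begin{lemma}[asymmetry]
The potential can be chosen so that the periods of $u$ form a lattice and $u$ is not invariant under any motion $z\mapsto gz+z_0$ with $1\ne g\in\mathcal D$.
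\end{lemma}

We use such a $u$. It is not constant, so the metric of the torus is not flat.

Let $n=3$ and $\theta_k=2\pi k/3$ for $k=0,1,2$. By \eqref{forms} and \eqref{cmc}, the three tori $f_{t,\theta_k}$ are isometric. Their common mean curvature is $\coth t$ in $H^3$, or $\cot|t|$ in $S^3$, and is positive. The trace free parts of their second fundamental forms are $4|h|\Re(e^{-i\theta_k}dz^2)$.

Suppose that two of them, with indices $j\ne k$, had congruent images. Take $\sigma$ from the congruence lemma. The sign there is $+$, because $H\ne0$. If $\sigma$ preserves orientation, then $A^2=e^{\pm i(\theta_k-\theta_j)}\ne1$. If it reverses orientation, then $A^2=e^{i(\theta_j+\theta_k)}$. In both cases $A^6=1$, and the linear part of $\sigma$ is a non-trivial element of $\mathcal D$. This contradicts the choice of $u$.

Now let $n=2$ and $t=i\vartheta$ with $0<\vartheta<\pi/6$. The frames are periodic at the four values $\lambda=\pm e^{\pm i\vartheta}$, and we pair these antipodally. The resulting surfaces $f_{i\pi/2,\;\pi/2\pm\vartheta}$ are isometric minimal tori in $S^3$.

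If their images were congruent, an orientation reversing $\sigma$ would have $A^2=\pm1$, which the choice of $u$ excludes. An orientation preserving $\sigma$ would have $A^2=\pm e^{\pm2i\vartheta}$. But a rotation that preserves the period lattice has $A^2\in\{\pm1,e^{\pm2\pi i/3}\}$, so this is impossible too. We have proved:

\begin{theorem}
For every $H$ in a dense subset of $(1,\infty)$ there is a torus with a non-flat, real analytic metric that admits three isometric immersions into $H^3$ of constant mean curvature $H$, no two of which have congruent images.

The same holds in $S^3$ for every $H$ in a dense subset of $(0,\infty)$.

Moreover, there is a non-flat torus that admits two isometric minimal immersions into $S^3$ whose images are not congruent.
\end{theorem}

Euclidean space corresponds to $\tau_*=0$. There the translation periods have to vanish as well, which requires $W'(0)=0$ in addition to $W(\tau_0)/W(0)\in\K$. These are three real conditions on $(r,\beta)$. We do not know whether they can be met.

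\section{Darboux transforms}

will lead us to non-constant mean curvature. We keep $n=3$ and a function $u$ as in the asymmetry lemma. In the spherical case we take $t=i\vartheta$ with $\vartheta$ slightly less than $\pi/3$.

For the moment let $a,h,b,q$ be any constants of the form \eqref{cmc} with this $t$, and let $m,\kappa$ be real constants. For a complex function $y_0$ and real functions $y_1,y_2$ put $y_3=ay_1+by_2+\kappa$, and consider the system\footnote{For $q=0$ this is the classical linear system for the Darboux transforms of a cmc surface, that is, for the curved flats containing it (cf.~\cite{HJ}). The use of trivial monodromy to obtain closed transforms is also well known (cf.~\cite{CLO}). What we need is that the transformation persists for $q\ne0$.}
\begin{equation}\label{system}
\begin{gathered}
dy_1=2\Re(\bar y_0\psi),\qquad dy_2=2\Re(\bar y_0\hat\psi),\qquad
dy_0+2i\eta\,y_0=-2X_1\psi-2X_2\hat\psi,\\
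X_1=ay_3-h^2y_1+my_2,\qquad X_2=by_3-q^2y_2+my_1 .
\end{gathered}
\end{equation}
It has the first integral
$$E=|y_0|^2+y_3^2-h^2y_1^2-q^2y_2^2+2my_1y_2 .$$
We collect the unknowns in the matrix
$$G=\mat{-y_3-hy_1+qy_2&y_0\\ \bar y_0&y_3-hy_1+qy_2},\qquad
\det G=2(m-hq)y_1y_2-E.$$
Multiplying out shows that \eqref{system} implies
\begin{equation}\label{DG}
dG+\alpha(h,q)\,G-G\,\alpha(-h,-q)
=2(hq-m)\mat{0&y_2\psi+y_1\hat\psi\\ y_2\bar\psi+y_1\bar{\hat\psi}&0}.
\end{equation}
Conversely, the entries of \eqref{DG} give back \eqref{system} when $b=1$ and $q=0$.

\medskip
\emph{Periodic solutions.} Since $a^2-h^2=b^2-q^2=1$, we have
$$X_1=y_1+(m+ab)y_2+a\kappa,\qquad X_2=(m+ab)y_1+y_2+b\kappa.$$
First take the data of the torus $f_{t,0}$, namely $b=1$ and $q=0$, together with $m=\kappa=0$. Then $m+ab=a$, and \eqref{DG} is solved by $G=F_+^{-1}G(0)F_-$. The matrices $G$ of the required shape are the hermitian matrices in the hyperbolic case, and the complex scalar $i$ times the quaternions in the spherical case. Both classes are preserved by this formula. So every initial value gives a $\Lambda$-periodic solution.

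From now on take the data of the other two tori, namely
$$b=-\tfrac12,\qquad q=\pm\tfrac{\sqrt3}2\,i,\qquad\text{together with}\qquad m=\tfrac32a .$$
Again $m+ab=a$. Since $a\ne\pm1$, adding constants to $y_1$ and $y_2$ removes $\kappa$ and reduces \eqref{system} to the system just solved. Thus, for every $\kappa$ and every initial value, \eqref{system} has a $\Lambda$-periodic, real analytic solution. Note also that $m^2>h^2q^2$.

\medskip
\emph{Choice of a solution.} We need a solution with $E=0$ and $\kappa\ne0$ such that $y_1y_2<0$ everywhere, and such that the functions
$$a'=a+\frac\kappa{y_1},\qquad b'=b+\frac\kappa{y_2}$$
have no zeros.

In the hyperbolic case, start with $\kappa=0$. Then $E=|y_0|^2+y_1^2+y_2^2+2ay_1y_2$ with $a>1$, which is non-degenerate and indefinite. A non-zero solution with $E=0$ vanishes nowhere, so it has $y_1y_2<0$ everywhere. For small $\kappa\ne0$ there is a nearby initial value with $E=0$. By periodicity the new solution is uniformly close to the old one, and it has the required properties.

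In the spherical case,
$$E=|y_0|^2+y_3^2+\sin^2\!\vartheta\;y_1^2+\tfrac34y_2^2+3\cos\vartheta\;y_1y_2 .$$
This form in $(y_0,y_1,y_2,y_3)$ is indefinite for $\vartheta<\pi/3$. As $\vartheta\to\pi/3$, its null cone shrinks to the line $y_0=y_3=y_1+y_2=0$. For $\vartheta$ close to $\pi/3$, any non-zero solution with $E=0$ therefore has $y_2/y_1$ and $\kappa/y_1$ close to $-1$. Then $a'$ is close to $-\frac12$ and $b'$ is close to $\frac12$, as required.

In neither case is $y_1$ or $y_2$ constant. Otherwise $y_0=0$, and hence $X_1=X_2=0$. The identity $y_1X_1+y_2X_2=E-|y_0|^2-\kappa y_3$ would give $y_3=0$. Then $X_1=X_2=0$ would give $m^2=h^2q^2$, which is false. So neither $a'$ nor $b'$ is constant.

\medskip
\emph{The transform.} Put
$$\omega=\frac\psi{y_1}+\frac{\hat\psi}{y_2},\qquad
e^{u'}=-e^{-u}\,\frac{y_1}{y_2},\qquad
\eta'=-\eta-\Im(y_0\bar\omega).$$
Let $\alpha'(h,q)$ be the form \eqref{alpha} built from $u',a',b',\eta'$, and let $F$ be a frame of $\alpha(h,q)$. Since $E=0$, the right hand side of \eqref{DG} is $-\det G\left(\begin{smallmatrix}0&\omega\\ \bar\omega&0\end{smallmatrix}\right)$. Hence
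$$(FG)^{-1}d(FG)=\alpha(-h,-q)+\mat{y_0\bar\omega&-G_{22}\,\omega\\-G_{11}\,\bar\omega&\bar y_0\omega}.$$
Using $y_3=ay_1+by_2+\kappa$, the upper right and lower left entries become
$$-(a'-h)\frac{y_1}{y_2}\hat\psi-(b'+q)\frac{y_2}{y_1}\psi,\qquad
(a'+h)\frac{y_1}{y_2}\bar{\hat\psi}+(b'-q)\frac{y_2}{y_1}\bar\psi .$$
So the trace free part of $(FG)^{-1}d(FG)$ is $-\alpha'(h,q)^T$. It follows that
$$F'=\frac{FG}{\sqrt{\det G}}\mat{0&1\\-1&0}$$
is a frame of $\alpha'(h,q)$. The square root is periodic, because $\det G$ is a non-zero constant times $y_1y_2$.

The system \eqref{system} involves only $h^2$ and $q^2$. The same $y_0,y_1,y_2$ therefore serve for all four choices of signs. All four forms $\alpha'(\pm h,\pm q)$ are thus flat and have $\Lambda$-periodic frames. By Section 2 we obtain two real analytic tori with
$$I=4|h|^2e^{2u'}|dz|^2,\qquad
\II_\pm=4|h|\left[a'e^{2u'}|dz|^2+\Re\big((b'\pm q)\,dz^2\big)\right].$$
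They are isometric and share the non-constant mean curvature $a'/|h|$.

Suppose that their images were congruent, and take $\sigma$ from the congruence lemma, so that $u'\circ\sigma=u'$. As $a'$ has no zeros, the sign in that lemma is $+$, and $a'\circ\sigma=a'$. The trace free parts of $\II_\pm$ have the same length, and $b'$ has no zeros. Hence also $b'\circ\sigma=b'$. So $y_1$, $y_2$ and $u$ are all invariant under $\sigma$.

If $\sigma$ preserves orientation, then $A^2(b'-q)=b'+q$, up to the sign of $q$. This is impossible, since $b'$ is not constant. If $\sigma$ reverses orientation, then $A^2=1$, which contradicts the choice of $u$. We arrive at the

\begin{theorem}
In $H^3$, and likewise in $S^3$, there are two real analytic immersions of a torus that induce the same metric, have the same non-constant mean curvature function, and have non-congruent images.
\end{theorem}

By \cite{LT}, the number two cannot be increased in this last statement.

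\begin{thebibliography}{99}\small
\bibitem{Bo} A.~Bobenko: \emph{All constant mean curvature tori in $\R^3$, $S^3$, $H^3$ in terms of theta-functions}; Math.\ Ann.\ {\bf 290} (1991) 209--245
\bibitem{BHS} A.~Bobenko, T.~Hoffmann, A.~Sageman-Furnas: \emph{Compact Bonnet pairs: isometric tori with the same curvatures}; Publ.\ Math.\ IH\'ES (2025), arXiv:2110.06335
\bibitem{BHPS} F.~Burstall, T.~Hoffmann, F.~Pedit, A.~Sageman-Furnas: \emph{Bonnet pairs, isothermic surfaces and the retraction form}; arXiv:2506.13312
\bibitem{BP} F.~Burstall, F.~Pedit: \emph{Dressing orbits of harmonic maps}; Duke Math.~J.\ {\bf 80} (1995) 353--382
\bibitem{CLO} J.~Cho, K.~Leschke, Y.~Ogata: \emph{Generalised Bianchi permutability for isothermic surfaces}; Ann.\ Global Anal.\ Geom.\ {\bf 61} (2022)
\bibitem{EKT} N.~Ercolani, H.~Kn\"orrer, E.~Trubowitz: \emph{Hyperelliptic curves that generate constant mean curvature tori in $\R^3$}; Progr.\ Math.\ {\bf 115} (1993) 81--114
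\bibitem{HJ} U.~Hertrich-Jeromin: \emph{Supplement on curved flats in the space of point pairs and isothermic surfaces: a quaternionic calculus}; Doc.\ Math.\ {\bf 2} (1997) 335--350
\bibitem{Hi} N.~Hitchin: \emph{Harmonic maps from a 2-torus to the 3-sphere}; J.~Differential Geom.\ {\bf 31} (1990) 627--710
\bibitem{Ja} C.~Jaggy: \emph{On the classification of constant mean curvature tori in $\R^3$}; Comment.\ Math.\ Helv.\ {\bf 69} (1994) 640--658
\bibitem{KPP} G.~Kamberov, F.~Pedit, U.~Pinkall: \emph{Bonnet pairs and isothermic surfaces}; Duke Math.~J.\ {\bf 92} (1998) 637--644
\bibitem{KN} S.~Kobayashi, K.~Nomizu: \emph{Foundations of differential geometry I}; Interscience, New York 1963
\bibitem{LT} H.~B.~Lawson, R.~Tribuzy: \emph{On the mean curvature function for compact surfaces}; J.~Differential Geom.\ {\bf 16} (1981) 179--183
\bibitem{PS} U.~Pinkall, I.~Sterling: \emph{On the classification of constant mean curvature tori}; Ann.\ of Math.\ {\bf 130} (1989) 407--451
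\bibitem{PrS} A.~Pressley, G.~Segal: \emph{Loop groups}; Oxford Univ.\ Press, Oxford 1986
\bibitem{Ra} J.~Ramanathan: \emph{Rigidity of minimal surfaces in $S^3$}; Manuscripta Math.\ {\bf 60} (1988) 417--422
\bibitem{ST} B.~Smyth, G.~Tinaglia: \emph{The number of constant mean curvature isometric immersions of a surface}; Comment.\ Math.\ Helv.\ {\bf 88} (2013) 163--183
\bibitem{SV} A.~Sonnet, E.~Virga: \emph{Soft elasticity of soft shells}; arXiv:2610.27263
\bibitem{Sp} B.~Springborn: \emph{Bonnet pairs in the 3-sphere}; Contemp.\ Math.\ {\bf 308} (2002) 297--303
\bibitem{UY} M.~Umehara, K.~Yamada: \emph{A deformation of tori with constant mean curvature in $\R^3$ to those in other space forms}; Trans.\ Amer.\ Math.\ Soc.\ {\bf 330} (1992) 845--857
\end{thebibliography}

\end{document}
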